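# A short proof of the Weibull limit theorem for the free disposal hull estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daouia, Florens and Simar found the necessary and sufficient condition under which the free disposal hull estimator of a monotone frontier has a limit law, identified that law and showed that all moments converge. Their proof rests on theorems of Fisher and Tippett, Gnedenko and Pickands. We give a short direct proof that uses no result from extreme value theory or regular variation. A symmetric integral identity determines the limit law, and a doubling inequality, valid at every scale and sample size, gives the moments.

## 1. Introduction

Efficiency analysis compares the output of a firm with the largest output attainable from the same resources. This benchmark, the production frontier, is unknown and has to be estimated from a sample of firms.

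Formally, let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of an input–output pair $(X,Y)\in\mathbb R_+^p\times\mathbb R_+$. Write $F_X(x)=\mathbb P(X\le x)$ and $F(y|x)=\mathbb P(Y\le y\mid X\le x)$, with vectors ordered componentwise. In the formulation of Cazals *et al.* [3], the frontier and its free disposal hull (FDH) estimator, due to Deprins *et al.* [6], are
$$
\varphi(x)=\sup\{y\ge0\mid F(y|x)<1\},\qquad \hat\varphi_1(x)=\max\{Y_i\mid X_i\le x\},
$$
where an empty supremum or maximum is $0$.

Park *et al.* [12] and Hwang *et al.* [11] obtained Weibull limits for $\hat\varphi_1(x)$ under assumptions on the density near the frontier. Daouia, Florens and Simar ([4], Theorem 2.1) removed these assumptions. They wrote $\hat\varphi_1(x)$ as the maximum of the i.i.d. variables $Y_i\mathbf 1(X_i\le x)$ and applied three classical results: the Fisher–Tippett theorem [8], Gnedenko's domain of attraction criterion [9] and Pickands' moment convergence theorem [13], as given by Resnick [14]. The work thus lies in those results. Their textbook proofs [5, 14] use convergence of types or of inverse functions, then a functional equation, and finally Karamata's representation or Potter-type bounds.

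In this paper, we keep the reduction to a maximum and prove the whole theorem from the formula
$$
\mathbb P\{\varphi(x)-\hat\varphi_1(x)\ge u\}=e^{-nR(u)},
$$
where $R$ is monotone. Two observations make the proof short. First, the integral
$$
\int_u^{us}\log\frac{R(vt)}{R(v)}\,\frac{dv}{v}
$$
is symmetric in $s$ and $t$. Letting $u\downarrow0$ gives the power law at once, with no functional equation to establish or solve. Second, outputs are non-negative, so $R$ is infinite beyond $\varphi(x)$. An inequality $R(\lambda u)\ge2R(u)$ for small $u$ therefore holds for *all* $u$ once $\lambda$ is enlarged, and this controls every moment.

Section 2 states the theorem, and Section 3 records a finite-sample bound that comes with the proof. Section 4 compares the argument with earlier ones and credits its ingredients. The proofs are in the Appendix.

## 2. The main result

Throughout, $x$ is fixed, with $F_X(x)>0$ and $\varphi(x)<\infty$. For $0<\alpha<1$, let $\varphi_\alpha(x)=\inf\{y\ge0\mid F(y|x)\ge\alpha\}$. For $\rho>0$, let $\Psi_\rho(y)=\exp\{-(-y)^\rho\}$ if $y<0$ and $\Psi_\rho(y)=1$ otherwise.

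**Theorem 2.1** (Daouia, Florens and Simar [4]).

(i) *Suppose that*
$$
b_n^{-1}\{\hat\varphi_1(x)-\varphi(x)\}\xrightarrow{d}G_x \tag{2.1}
$$
*for some $b_n>0$ and a non-degenerate distribution function $G_x$. Then $G_x(y)=\Psi_{\rho_x}(cy)$ for some $\rho_x>0$ and $c>0$.*

(ii) *Such $b_n$ and $G_x$ exist if and only if, for some $\rho_x>0$,*
$$
\lim_{t\to\infty}\frac{1-F(\varphi(x)-1/(tz)\mid x)}{1-F(\varphi(x)-1/t\mid x)}=z^{-\rho_x}\qquad\text{for all } z>0. \tag{2.2}
$$
*The exponents in* (i) *and* (2.2) *agree, and $G_x=\Psi_{\rho_x}$ for the choice*
$$
b_n=\varphi(x)-\varphi_{1-1/(nF_X(x))}(x),\qquad n>1/F_X(x). \tag{2.3}
$$

(iii) *Assume* (2.2), *and let $b_n$ be given by* (2.3) *or be any other sequence for which* (2.1) *holds with $G_x=\Psi_{\rho_x}$. Then, for every real $k>0$,*
$$
\lim_{n\to\infty}\mathbb E\big[b_n^{-1}\{\varphi(x)-\hat\varphi_1(x)\}\big]^k=\Gamma(1+k/\rho_x).
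$$
*Moreover, with $\mu=\Gamma(1+1/\rho_x)$ and $\sigma=\{\Gamma(1+2/\rho_x)-\mu^2\}^{1/2}$,*
$$
\lim_{n\to\infty}\mathbb P\left[\frac{\hat\varphi_1(x)-\mathbb E\hat\varphi_1(x)}{\{\operatorname{Var}\hat\varphi_1(x)\}^{1/2}}\le y\right]=\Psi_{\rho_x}(\sigma y-\mu)\qquad\text{for all } y\in\mathbb R.
$$

**Remark 2.1.** We have spelled out two conventions that are implicit in [4]. The limit in (i) is determined only up to scale, and replacing $b_n$ by $b_n/c$ makes it exactly $\Psi_{\rho_x}$. The limit in (ii) must be non-degenerate, since $b_n=1$ always gives the limit $0$. No density or continuity of $F(\cdot|x)$ is assumed.

## 3. Finite-sample behavior

The inequality behind part (iii) is not asymptotic. It says that multiplying the tolerated error by a fixed factor at least squares the probability of exceeding it.

**Corollary 3.1.** *Under* (2.2), *there is a $\lambda>1$ such that, for all $n\ge1$ and $u>0$,*
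$$
\mathbb P\{\varphi(x)-\hat\varphi_1(x)\ge\lambda u\}\le\big[\mathbb P\{\varphi(x)-\hat\varphi_1(x)\ge u\}\big]^2. \tag{3.1}
$$
*For any such $\lambda$, put $\theta=\log2/\log\lambda$. With $b_n$ as in* (2.3), *we have, for all $n>1/F_X(x)$ and $t\ge\lambda$,*
$$
\mathbb P\{\varphi(x)-\hat\varphi_1(x)\ge tb_n\}\le\exp(-t^\theta/4). \tag{3.2}
$$

**Example 3.1.** As in [4], Example 2.1, let $(X,Y)$ be uniform on the triangle $0\le y\le x\le1$. For $0<u\le x\le1$, we have $\varphi(x)=x$ and $\mathbb P\{x-\hat\varphi_1(x)\ge u\}=(1-u^2)^n$, so $\rho_x=2$. Since $1-2u^2\le(1-u^2)^2$, we may take $\lambda=\sqrt2$. The exponent $\theta=2$ in (3.2) is then that of the limit law.

## 4. Concluding remarks

The closest earlier argument for parts (i) and (ii) is Feller's treatment of rescaled maxima of unbounded variables ([7], Section VIII.8). The bracketing of $u$ between consecutive norming constants in the Appendix is taken from there, and our verification of (2.3) is also the standard one. Feller identifies the limit through Cauchy's equation. That equation must first be established for a function which is known only on a dense set and may take the values $0$ and $\infty$, and must then be solved. Identity (A.4) replaces both steps, and shows at the same time that the limit law is supported on the whole half-line. It adapts the symmetry device that Shapiro [15] used for exact solutions of Cauchy's equation, and is related to Frullani's integral (see [2], Section 1.6).

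Barbe [1] gave an elementary approach to limit laws of maxima through the quantile transform. It uses Helly's theorem, the characterization theorem of regular variation and a functional equation. It yields a criterion on quantiles, which would still have to be inverted to give (2.2), and it does not treat moments. Like [5, 14], it allows arbitrary centering constants. Theorem 2.1 prescribes the centering, and we make no claim about that more general problem.

For part (iii), the proofs in [14], Proposition 2.1, and [5], Theorem 5.3.1, use Potter-type bounds near the end-point and estimate the remaining range separately. Iterating a doubling inequality is a familiar way to obtain power bounds, and related small-ball conditions were used by Hitczenko *et al.* [10] to compare moments of minima. The saving here comes from applying the idea to $R$, for which the inequality holds globally. No range is left over, and no uniform convergence or representation theorem is needed.

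## Appendix: Proofs

We drop $x$ from $\varphi(x)$, $\rho_x$ and $G_x$, and put $D_n=\varphi-\hat\varphi_1(x)$, so that $0\le D_n\le\varphi$ almost surely. If $\varphi=0$, then $D_n=0$ and the ratio in (2.2) equals $1$, so both conditions in (ii) fail and there is nothing to prove. Assume $\varphi>0$ and define, for $u>0$, the non-decreasing functions
$$
H(u)=F_X(x)\{1-F(\varphi-u\mid x)\},\qquad R(u)=-\log\mathbb P(D_1\ge u).
$$
By the definition of $\varphi$, we have $H>0$. Also, $R=-\log(1-H)$ on $(0,\varphi]$ and $R=\infty$ on $(\varphi,\infty)$, so $R\ge H$. Since $D_n$ is the minimum of $n$ independent copies of $D_1$,
$$
\mathbb P(D_n\ge u)=e^{-nR(u)}. \tag{A.1}
$$

Condition (2.2) says that $H(ut)/H(u)\to t^\rho$ as $u\downarrow0$, for all $t>0$. It forces $H(0+)=0$, as the ratio would otherwise tend to $1$. If either $H(0+)$ or $R(0+)$ is zero, then $R\sim H$ at $0$. Hence (2.2) is equivalent to
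$$
R(0+)=0\quad\text{and}\quad\lim_{u\downarrow0}\frac{R(ut)}{R(u)}=t^\rho\quad\text{for all }t>0. \tag{A.2}
$$

**Proof of Theorem 2.1.** (i) Let $\Lambda(t)=-\log G(-t)\in[0,\infty]$, and let $C$ be the dense set of $t>0$ such that $G$ is continuous at $-t$. By (2.1) and (A.1),
$$
nR(b_nt)\to\Lambda(t),\qquad t\in C.
$$
Since $G$ is non-degenerate and right-continuous, with $G(0)=1$, we have $0<\Lambda<\infty$ on some open interval. After multiplying $b_n$ by a constant, we may assume that this interval contains two points $1<s$ of $C$. Then $R(b_n)\to0$. As $R$ is positive and non-decreasing, it follows that $b_n\to0$ and $R(0+)=0$.

For small $u>0$, let $m=m(u)$ be the largest index with $b_m\ge u$. Then $m\to\infty$ as $u\downarrow0$, and
$$
mR(b_{m+1}t)\le mR(ut)\le mR(b_mt).
$$
For $t\in C$, both outer terms tend to $\Lambda(t)$. Dividing by the case $t=1$ gives
$$
\lim_{u\downarrow0}\log\frac{R(ut)}{R(u)}=\psi(t):=\log\frac{\Lambda(t)}{\Lambda(1)}\in[-\infty,\infty],\qquad t\in C. \tag{A.3}
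$$

Near $0$, the function $\log R$ is finite and monotone, so $v^{-1}\log R(v)$ has an indefinite integral $\Phi$ there. For fixed $t\in C$ and small $u$,
$$
\int_u^{us}\log\frac{R(vt)}{R(v)}\,\frac{dv}v=\int_u^{ut}\log\frac{R(vs)}{R(v)}\,\frac{dv}v, \tag{A.4}
$$
because both sides equal $\Phi(ust)-\Phi(us)-\Phi(ut)+\Phi(u)$. As $u\downarrow0$, the variable $v$ tends to $0$ uniformly on both ranges of integration, while the integrals of $dv/v$ remain $\log s$ and $\log t$. Thus (A.3) gives
$$
\psi(t)\log s=\psi(s)\log t.
$$
Since $\psi(s)$ is finite, this means that $\Lambda(t)=\Lambda(1)t^\rho$ on $C$, with $\rho=\psi(s)/\log s$. We have $\rho>0$ because $G(-\infty)=0$. Monotonicity in $t$ extends this formula and (A.3) from $C$ to all $t>0$. This proves (i), and also (A.2) with the same $\rho$.

(ii) Necessity has just been proved. Conversely, assume (2.2) and define $b_n$ by (2.3). By the right-continuity of $F(\cdot|x)$, for $u>0$,
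$$
nH(u)\le1\iff u\le b_n. \tag{A.5}
$$
Hence $b_n>0$ because $H(0+)=0$, and $b_n\to0$ because $H>0$. For each $s>1$, (A.5) gives
$$
1\ge nH(b_n)\ge\frac{H(b_n)}{H(sb_n)}\to s^{-\rho}.
$$
Letting $s\downarrow1$ shows that $nH(b_n)\to1$. Therefore $nR(b_nt)\sim nH(b_nt)\to t^\rho$ for all $t>0$. By (A.1), this is (2.1) with $G=\Psi_\rho$.

(iii) Fix $a>1$ with $a^\rho>2$. By (A.2), there is a $\delta>0$ such that $R(au)\ge2R(u)$ for $u\le\delta$. Put $\lambda=\max(a,\varphi/\delta)$. If $u>\delta$, then $\lambda u>\varphi$ and $R(\lambda u)=\infty$. Hence
$$
R(\lambda u)\ge2R(u)\qquad\text{for all }u>0. \tag{A.6}
$$
Applying this $\lfloor\log t/\log\lambda\rfloor$ times gives, with $\theta=\log2/\log\lambda$,
$$
R(ut)\ge\tfrac12t^\theta R(u)\qquad\text{for all }u>0,\ t\ge1. \tag{A.7}
$$
By the choice of $b_n$, we have $nR(b_nt)\to t^\rho$ for all $t>0$. In particular, $nR(b_n)\ge1/2$ for large $n$, and then (A.7) gives $e^{-nR(b_nt)}\le e^{-t^\theta/4}$ for all $t\ge1$. Using the bound $1$ for $t<1$, we obtain by dominated convergence
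$$
\mathbb E(D_n/b_n)^k=\int_0^\infty kt^{k-1}e^{-nR(b_nt)}\,dt\to\int_0^\infty kt^{k-1}e^{-t^\rho}\,dt=\Gamma(1+k/\rho).
$$

Finally, $V_n=-D_n/b_n$ converges in distribution to a variable $V$ with law $\Psi_\rho$. The cases $k=1,2$ give $\mathbb EV_n\to-\mu$ and $\operatorname{Var}V_n\to\operatorname{Var}V=\sigma^2>0$. Therefore
$$
\frac{\hat\varphi_1(x)-\mathbb E\hat\varphi_1(x)}{\{\operatorname{Var}\hat\varphi_1(x)\}^{1/2}}=\frac{V_n-\mathbb EV_n}{(\operatorname{Var}V_n)^{1/2}}\xrightarrow{d}\frac{V+\mu}\sigma,
$$
and the limit has the continuous distribution function $y\mapsto\Psi_\rho(\sigma y-\mu)$. ∎

**Proof of Corollary 3.1.** By (A.1), inequality (3.1) is equivalent to (A.6), and so implies (A.7). By (A.5), $nR(\lambda b_n)\ge nH(\lambda b_n)>1$. For $t\ge\lambda$, it follows that
$$
nR(tb_n)\ge\tfrac12(t/\lambda)^\theta\,nR(\lambda b_n)\ge t^\theta/4,
$$
since $\lambda^\theta=2$. This is (3.2). ∎

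## References

[1] Barbe, Ph. (2008). An elementary approach to extreme values theory. arXiv:0811.0753.

[2] Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). *Regular Variation*. Cambridge: Cambridge Univ. Press.

[3] Cazals, C., Florens, J.-P. and Simar, L. (2002). Nonparametric frontier estimation: A robust approach. *J. Econometrics* **106** 1–25.

[4] Daouia, A., Florens, J.-P. and Simar, L. (2010). Frontier estimation and extreme value theory. *Bernoulli* **16** 1039–1063.

[5] de Haan, L. and Ferreira, A. (2006). *Extreme Value Theory: An Introduction*. New York: Springer.

[6] Deprins, D., Simar, L. and Tulkens, H. (1984). Measuring labor inefficiency in post offices. In *The Performance of Public Enterprises: Concepts and Measurements* (M. Marchand, P. Pestieau and H. Tulkens, eds.) 243–267. Amsterdam: North-Holland.

[7] Feller, W. (1971). *An Introduction to Probability Theory and Its Applications, Vol. II*, 2nd ed. New York: Wiley.

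[8] Fisher, R.A. and Tippett, L.H.C. (1928). Limiting forms of the frequency distribution of the largest or smallest member of a sample. *Proc. Cambridge Philos. Soc.* **24** 180–190.

[9] Gnedenko, B. (1943). Sur la distribution limite du terme maximum d'une série aléatoire. *Ann. of Math.* **44** 423–453.

[10] Hitczenko, P., Kwapień, S., Li, W.V., Schechtman, G., Schlumprecht, T. and Zinn, J. (1998). Hypercontractivity and comparison of moments of iterated maxima and minima of independent random variables. *Electron. J. Probab.* **3**, no. 2. arXiv:math/9607209.

[11] Hwang, J.H., Park, B.U. and Ryu, W. (2002). Limit theorems for boundary function estimators. *Statist. Probab. Lett.* **59** 353–360.

[12] Park, B., Simar, L. and Weiner, C. (2000). The FDH estimator for productivity efficiency scores: Asymptotic properties. *Econometric Theory* **16** 855–877.

[13] Pickands, J. (1968). Moment convergence of sample extremes. *Ann. Math. Statist.* **39** 881–889.

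[14] Resnick, S.I. (1987). *Extreme Values, Regular Variation, and Point Processes*. New York: Springer.

[15] Shapiro, H.N. (1973). A micronote on a functional equation. *Amer. Math. Monthly* **80** 1041.
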